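\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ba}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\bW}{\mathbb W}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sG}{\mathsf G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fZ}{\mathfrak Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
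\DeclareMathOperator{\hgt}{ht}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Twisted doubling integrals for arbitrary automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F55, 22E55}
\keywords{Twisted doubling integrals, regularized periods, degenerate Whittaker coefficients}

\begin{document}
\begin{abstract}
We extend the twisted doubling integrals of a classical group $G$ from cusp forms to all automorphic forms, and we allow the Siegel Eisenstein series to be induced from any irreducible automorphic representation $\theta$ of $\GL_{kn,D}$. The integrals are regularized by an explicit invariant differential operator. We determine exactly when they unfold to the open orbit: either the form on $G$ is hypercuspidal, or the Fourier coefficient of $\theta$ attached to the partition $(k+1,k^{n-2},k-1)$ vanishes. In particular, the Euler product known for cuspidal representations holds on the whole discrete spectrum.
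\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integral representation passes the analytic properties of an Eisenstein series on to an automorphic $L$-function. The doubling method of Piatetski-Shapiro and Rallis \cite{PSR87} does this for the standard $L$-function of any cuspidal representation of a classical group. Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19} extended it to twists by $\GL_k$, by inducing the Eisenstein series from a generalized Speh representation and taking a Fourier coefficient.

Cai \cite{Cai21} formulated these twisted doubling integrals for the isometry group $G$ of any $n$-dimensional hermitian or skew-hermitian space over a division algebra $D$. His main theorem (\cite{Cai21} Theorem 5.3) says that only the open orbit contributes to the global integral. It has two hypotheses. The forms on $G$ are cuspidal, and the inducing representation $\theta$ of $\GL_{kn,D}(\ba)$ is of type $(k,n)_D$. The latter asks that every Fourier coefficient with a Jordan block longer than $k$ vanish, that the coefficient attached to $(k^n)$ be nonzero, and that the local analogues hold with multiplicity one. Later work has treated the local theory \cite{CFK22,GK23}, the inducing data over division algebras \cite{Cai23}, and pairs of groups of different rank \cite{GS18}, again with a cusp form in the global integral. For $k=1$ and holomorphic data, non-cuspidal terms are visible in the pullback formula of Garrett \cite{Gar84}.

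In this article we remove the first hypothesis and replace the second by a necessary and sufficient condition. For every $\theta$ and every automorphic form $\xi$ on $G(\ba)$ we define a regularized twisted doubling integral, meromorphic in $s$. Theorem \ref{thm:main} states that it equals the integral over the open orbit, for all sections, \emph{if and only if} $\xi$ is hypercuspidal or the coefficient of $\theta$ attached to $(k+1,k^{n-2},k-1)$ vanishes. Here $\xi$ is hypercuspidal if its constant term along the group of transvections of an isotropic line is zero. For an isotropic orthogonal group no nonzero form has this property, so the condition on $\theta$ is then necessary even for a single cusp form.

The integral against a non-cuspidal form diverges in general. We show that an explicit element $z_s$ of the center of the enveloping algebra makes the kernel rapidly decreasing. Under the condition on $\theta$, the same element annihilates every orbit other than the open one. The idea of regularizing by such an operator is due to Kudla and Rallis \cite{KR94}, who used it for theta integrals; other regularizations of periods use truncation \cite{JLR99,Zyd22}. We also use the root exchange of \cite{GRS11}, organized by gradings as in \cite{GGS17,GGS21}, and the description of the orbits in \cite{Cai21}. Convergence is obtained from an inequality between heights of subspaces.

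Three comments on the scope of the result are in order.
\begin{enumerate}
\item When $\theta$ is of type $(k,n)_D$, the integral is Eulerian for every irreducible space of automorphic forms on $G(\ba)$. The formula of \cite{Cai21} then holds on the whole discrete spectrum (Corollary \ref{cor:euler}). Local uniqueness is used only for this factorization.
\item For a generalized Speh representation with $k$ larger than the Witt index, no regularization is needed (Remark \ref{rem:large k}).
\item Regularization may add poles. They lie in an explicit finite set, which we do not claim to be minimal.
\end{enumerate}

Sect. \ref{sec:prelim} contains the tools. Sect. \ref{sec:doubling} sets up the doubled space, and Sect. \ref{sec:eis} proves the rapid decay. The main theorem and the Euler product are in Sect. \ref{sec:integrals}. The sufficiency of the condition is proved in Sect. \ref{sec:unfolding} and its necessity in Sect. \ref{sec:converse}.

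\section{Preliminaries}\label{sec:prelim}

\subsection{Classical groups}\label{sec:groups}

The groups are those of \cite{Cai21}, but we let them act on the left. Let $F$ be a number field with adele ring $\ba=F_\infty\times\ba_f$, and let $\psi_F$ be a nontrivial character of $F\bs\ba$. Let $D$ be a division algebra with involution, of dimension $d^2$ over its center $E$. Either $D=F$, or $D$ is a quaternion algebra over $F$ with its main involution, or $E/F$ is quadratic and the involution is of the second kind. We write $\nu$ and $\tau$ for the reduced norm and trace, and put $|g|=|\nu(g)|_{\ba_E}$ and $\psi=\psi_F\circ\tr_{E/F}$. Subspaces, dimensions and $\Hom$ are over $D$.

Let $W$ be a right $D$-space of dimension $n$ with a non-degenerate hermitian or skew-hermitian form of Witt index $n_0$. Let $G$ be its isometry group, which may be disconnected. Below, $\sG$ is the isometry group or the general linear group of some space $V$, viewed over $F$. We use the following notation.
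\begin{itemize}
\item $[\sG]=\sG(F)\bs\sG(\ba)$, and $R$ is right translation. For $U$ unipotent, $[U]$ has volume one and $f_U$ is the constant term of $f$ along $U$.
\item For a nonzero subspace $X\subset V$, totally isotropic if there is a form, $P_X^{\sG}=M_X^{\sG}U_X^{\sG}$ is its stabilizer. We omit the superscript when $\sG=G$. On the factor $\GL(X)$ of $M_X^\sG$ the square root of the modulus character is $|\cdot|^{\varrho_\sG(X)}$, where
\begin{equation}\label{eq:rho}
2\varrho_\sG(X)=d(\dim V-\dim X)+e.
\end{equation}
Here $e=1$ if $\sG$ is symplectic over $\overline F$, $e=-1$ if it is orthogonal, and $e=0$ otherwise.
\item For $X\subset W$, the group $S_X=\GL(X)\ltimes U_X$ consists of the elements of $P_X$ that act trivially on $X^\perp/X$. For $p\in S_X(\ba)$, the symbol $|p|$ refers to the action on $X$. The normal subgroup $U_X^0$ consists of the elements that act trivially on $X^\perp$.
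\item $\|g\|$ is an adelic norm (\cite{MW95} I.2.2). For $K\subset\sG(\ba_f)$ open and compact, $\cT_r^K(\sG)$ is the Fr\'echet space of smooth functions on $[\sG]/K$ all of whose right derivatives are $O(\|g\|^r)$.
\end{itemize}
An automorphic form is an element of some $\cT_r^K$ that is finite under the center of the enveloping algebra. An automorphic representation is realized on such forms, and we take its smooth completion. A function is \emph{rapidly decreasing} if it and all its derivatives are so on Siegel sets.

\begin{Def}
An automorphic form $\xi$ on $G(\ba)$ is \emph{hypercuspidal} if $\xi_{U_X^0}=0$ for every isotropic line $X\subset W$.
\end{Def}

The term goes back to Piatetski-Shapiro. If $n_0=0$, every form is hypercuspidal. For $\SL_2$ the hypercuspidal forms are the cusp forms. If $G$ is orthogonal and $X$ is a line, then $U_X^0=1$.

The next estimate is standard (compare \cite{MW95} I.2.10).

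\begin{Lem}\label{lem:approx}
Let $U=U_X^\sG$. For $a\in P_X^\sG(F_\infty)$, let $\varepsilon(a)$ be the norm of $\Ad(a^{-1})$ on $\Lie U(F_\infty)$. For every integer $M\ge0$ and for $c$ in a compact subset of $P_X^\sG(\ba)$,
\[
|(f-f_U)(ca)|\ll \varepsilon(a)^M\|a\|^r,
\]
uniformly for $f$ in a bounded subset of $\cT_r^K(\sG)$.
\end{Lem}

\begin{proof}
The functions $u\mapsto f(uca)$ live on a fixed compact connected nilmanifold. A function of mean zero there is bounded by a constant times the supremum of its first derivatives, and these derivatives again have mean zero. Apply this $M$ times. Differentiating in $u$ along $y$ amounts to differentiating $f$ along $\Ad(ca)^{-1}y$.
\end{proof}

Fix a maximal isotropic flag $X_1\subset\dots\subset X_{n_0}$ in $W$. By reduction theory $G(\ba)=G(F)\mathfrak S$, where $\mathfrak S$ consists of the elements $cac'$ with $c,c'$ in fixed compact sets, $c$ stabilizing the flag, and
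\[
a=\mathrm{diag}(t_1,\dots,t_{n_0},1,t_{n_0}^{-1},\dots,t_1^{-1}),\qquad t_1\ge\dots\ge t_{n_0}\ge t_{n_0+1}=1 .
\]
The $t_i$ are real. In the split even orthogonal case a rational reflection is used to arrange $t_{n_0}\geq1$. If $j$ maximizes $t_j/t_{j+1}$, then for $X=X_j$,
\begin{equation}\label{eq:contract}
\varepsilon(a)\ll t_{j+1}/t_j\le t_1^{-1/n_0}.
\end{equation}
The same bound holds in the isometry group of any space having $W$ as an orthogonal summand. Since $\|a\|$ is bounded by a power of $t_1$, Lemma \ref{lem:approx} shows that hypercuspidal forms are rapidly decreasing.

\subsection{Infinitesimal characters}

Fix an embedding $\sigma:E\to\bc$. Except in Sect. \ref{sec:exchange} and \ref{sec:GL}, a gothic letter denotes the Lie algebra tensored with $\bc$ over $F$ through $\sigma$. It acts on smooth adelic functions. We write $\cU$ for enveloping algebras and $\cZ$ for their centers.

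The Lie algebra of $\sG$ acts on the standard module attached to $\sigma$, of dimension $d\dim V$, through a general linear, symplectic or orthogonal Lie algebra. Let $c_\sG(t)$ be the monic polynomial of degree $d\dim V$, with central coefficients, whose Harish-Chandra image in the usual coordinates is
\[
\prod_i(t-\lambda_i),\qquad \prod_i(t^2-\lambda_i^2),\qquad\text{or}\qquad t\prod_i(t^2-\lambda_i^2),
\]
for $\mathfrak{gl}$, for $\mathfrak{sp}$ and even $\mathfrak{so}$, and for odd $\mathfrak{so}$ respectively. Its coefficients commute with translation by $\sG(\ba)$, also when $\sG$ is disconnected. Write $c_X=c_{\GL(X)}$. As operators on functions on $\GL(X)(\ba)$,
\begin{equation}\label{eq:twist}
|\cdot|^{w}\circ c_X(t)\circ|\cdot|^{-w}=c_X(t+w)\qquad(w\in\bc).
\end{equation}
For central $z$ there is a unique $z_X\in\cZ(\fm_X^\sG)$ such that $z-z_X$ lies in the right ideal generated by $\fu_X^\sG$. The map $z\mapsto z_X$ is a homomorphism. By transitivity of the Harish-Chandra map,
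\begin{equation}\label{eq:HC}
c_\sG(t)_X=c_X(t+\varrho_\sG(X))\,c'(t),\qquad c'\in\cZ(\fm_X^\sG)[t].
\end{equation}

\begin{Lem}\label{lem:resultant}
Let $f$ be a smooth function on $U_X^\sG(\ba)\bs\sG(\ba)$ on which $c_\sG(t)$ acts by $q(t)=\prod_{\mu\in\Lambda}(t-\mu)$. Then $\prod_{\mu\in\Lambda}c_X(\mu+\varrho_\sG(X))$ annihilates the function $m\mapsto f(mh)$ on $M_X^\sG(\ba)$, for every $h$.
\end{Lem}

\begin{proof}
Let $\mathcal R$ be the quotient of $\cZ(\fm_X^\sG)$ by the annihilator of this function, and put $c(t)=c_X(t+\varrho_\sG(X))$. By \eqref{eq:HC}, $c$ divides $q$ in $\mathcal R[t]$. Let $T$ be multiplication by $t$ on the free module $\mathcal R[t]/(c)$, which has positive rank. Then $\prod_\mu c(\mu)=\pm\det q(T)=0$.
\end{proof}

Let $\fZ$ be the algebra generated by the coefficients of $c_G$. It is stable under the transpose $z\mapsto z^\vee$.

\begin{Def}\label{def:reg}
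Let $f\in\cT_r^K(G)$ and let $\xi$ be an automorphic form. Suppose that for some $z\in\fZ$ the function $R(z)f$ is rapidly decreasing and $R(z^\vee)$ is invertible on the finite-dimensional space $R(\fZ)\xi$. We put
\[
\int_{[G]}^*f(g)\xi(g)\,dg=\int_{[G]}R(z)f(g)\cdot R(z^\vee)^{-1}\xi(g)\,dg .
\]
\end{Def}

By integration by parts, two choices $z$ and $z'$ both give the same value as $zz'$. So the regularized integral does not depend on $z$. It is invariant under $G(\ba)$, and it is the ordinary integral if $f$ or $\xi$ is rapidly decreasing.

\subsection{Some degenerate Whittaker coefficients}\label{sec:exchange}

We need a form of root exchange (\cite{GRS11} Sect. 7.1) that is uniform in the stabilizer. Let the $F$-Lie algebra $\fl$ of $\sG$ be graded by $\frac12\mathbb Z$ through a grading of $V$. Let $\ell$ be a linear form on $\fl$ supported on $\fl_{-1}$, and put $\omega(y,y')=\ell([y,y'])$. Suppose that
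\[
\fl_{-1/2}=B\oplus C\oplus C_0,
\]
where $\omega$ vanishes on $B\times B$, on $C\times C$ and on $C_0\times\fl_{-1/2}$. Put $\fn^\flat=\fl_{\le-1}\oplus C_0$. The formula $e^y\mapsto\psi_F(\ell(y))$ defines a character $\psi_\ell$ on the groups with Lie algebras $\fn^\flat$, $\fn^\flat\oplus B$ and $\fn^\flat\oplus C$. We denote the corresponding coefficients $\int\varphi(uh)\psi_\ell(u)\,du$ by $\cF^\flat(\varphi)$, $\cF_B(\varphi)$ and $\cF_C(\varphi)$.

\begin{Lem}\label{lem:exchange}
\leavevmode
\begin{enumerate}
\item If the pairing $\omega:B\times C\to F$ has no kernel in $C$, then $\cF_C(\varphi)=0$ implies $\cF^\flat(\varphi)=0$.
\item If the pairing is perfect, there is a continuous operator $T:\cT_r^K\to\cT_r^{K'}$, preserving every closed right-invariant space of functions, such that
\[
\cF_B(\varphi)(p)=\big|\det(\Ad(p)|_B)\big|_{\ba}\;\cF_C(T\varphi)(p)
\]
for all $p\in\sG(\ba)$ that preserve the grading, $\ell$, $B$ and $C$.
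\end{enumerate}
\end{Lem}

\begin{proof}
Expand $c\mapsto\cF^\flat(\varphi)(e^ch)$ in a Fourier series on $[C]$. For $b\in B(F)$, the coefficient at the character $\psi_F(\omega(b,\cdot))$ is $\cF_C(\varphi)(e^{b}h)$. In case (1) every character has this form, and (1) follows. In case (2) we get $\cF^\flat(\varphi)(h)=\sum_{b\in B(F)}\cF_C(\varphi)(e^bh)$. Integrating over $[B]$ gives
\[
\cF_B(\varphi)(p)=\int_{B(\ba)}\cF_C(\varphi)(e^bp)\,db=\big|\det(\Ad(p)|_B)\big|_\ba\int_{B(\ba)}\cF_C(\varphi)(pe^b)\,db .
\]
Choose $\Phi\in C_c^\infty(C(\ba))$ with integral one, and put
\[
\varphi_b=\int_{C(\ba)}\Phi(c)\psi_F(\omega(b,c))R(e^c)\varphi\,dc,\qquad T\varphi=\int_{B(\ba)}R(e^b)\varphi_b\,db .
\]
The function $b\mapsto\varphi_b$ is the Fourier transform of a vector-valued test function. So it is compactly supported in $b_f$ and rapidly decreasing in $b_\infty$ in every seminorm. Hence $T$ is well defined and continuous. Finally
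\[
\cF_C(\varphi)(pe^be^c)=\psi_F(-\omega(b,c))\cF_C(\varphi)(pe^b),
\]
so that $\cF_C(R(e^b)\varphi_b)(p)=\cF_C(\varphi)(pe^b)$.
\end{proof}

\subsection{The case of general linear groups}\label{sec:GL}

Fix $k\ge1$ and an irreducible automorphic representation $\theta$ of $\GL_{kn,D}(\ba)$. A \emph{pair} is a $\mathbb Z$-graded space $V$ of dimension $kn$ with an endomorphism $A$ of degree one. Let $N_V$ be the group of $u\in\GL(V)$ such that $u-1$ lowers degrees. The coefficient of the pair is
\[
\cF_{V,A}(\varphi)(h)=\int_{[N_V]}\varphi(uh)\,\psi\big(\tau(A(u-1))\big)\,du .
\]
These are the coefficients of \cite{Cai21} Sect. 2.2. We say that $\theta$ \emph{supports} the pair if the coefficient is nonzero on $\theta$.

A pair is a direct sum of strings $[a,b]$. Such a string has a basis $e_a,\dots,e_b$ with $\deg e_i=i$, $Ae_i=e_{i+1}$ for $i<b$, and $Ae_b=0$. The lengths of the strings form a partition of $kn$, the \emph{type} of the pair.

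\begin{Def}
We say that $\theta$ \emph{supports a partition} $\mu$ if it supports the pair of type $\mu$ whose strings all end in the same degree. For $n\ge2$ we put
\[
\lambda_{k,n}=(k+1,k^{n-2},k-1).
\]
\end{Def}

Concretely, the pair for $\lambda_{k,n}$ has $k+1$ graded pieces, of dimensions $1,n-1,n,\dots,n$, and the maps between them are injective. A representation of type $(k,n)_D$ does not support it, because $A^k\ne0$.

When $D$ is a field, the next result can be deduced from \cite{GGS17,GGS21}. We give a direct proof for all $D$.

\begin{Prop}\label{prop:closure}
If $\theta$ supports a pair of type $\mu$, then it supports every partition $\mu'\le\mu$ in the dominance order. In particular, if $\theta$ does not support $\lambda_{k,n}$, then it supports no pair with at most $n$ strings of which one is longer than $k$.
\end{Prop}

\begin{proof}
Let $V=V'\oplus V''$ be a decomposition into graded $A$-stable subspaces. Let $V^\downarrow$ be the pair obtained by lowering the degrees in $V''$ by one. If we lower them by $\frac12$ instead, we are in the setting of Sect. \ref{sec:exchange}, with $\ell(y)=\tr_{E/F}\tau(Ay)$, $C_0=0$ and
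\begin{equation}\label{eq:BC}
B=\bigoplus_i\Hom(V''_{i+1},V'_i),\qquad C=\bigoplus_i\Hom(V'_i,V''_i)
\end{equation}
in the original degrees. We have $\cF_B=\cF_{V,A}$ and $\cF_C=\cF_{V^\downarrow,A}$. The kernels of $\omega$ in $B$ and $C$ consist of the maps that commute with $A$. If $\beta:V'\to V''$ has degree one, then $\cF_{V,A+\beta}$ is a Fourier coefficient of $\cF^\flat$ along $B$. So Lemma \ref{lem:exchange} (1) gives the following rule.
\begin{itemize}
\item[($*$)] Suppose that no nonzero map $V'\to V''$ of degree zero commutes with $A$. If $\theta$ supports $(V,A+\beta)$, then it supports $(V^\downarrow,A)$.
\end{itemize}
A nonzero such map $[a,b]\to[a',b']$ exists only if $a'\le a\le b'\le b$. Hence we may always lower the strings that end last. Repeating this, we see that $\theta$ supports $\mu$.

The dominance order is generated by replacing two parts $(p+1,q-1)$ by $(p,q)$, where $p\ge q\ge1$. Start from the pair of type $\mu$ whose strings end in degree $0$. By ($*$) we may lower all strings of length at most $q-1$. The two chosen strings now have bases $e_{-p},\dots,e_0$ and $f_{1-q},\dots,f_{-1}$. Replace these by
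\[
e_{-p},\dots,e_{-1}\qquad\text{and}\qquad e_{1-q}+f_{1-q},\dots,e_{-1}+f_{-1},e_0 .
\]
In the new basis $A=A'+\beta$, where the two lists are strings of $A'$, of lengths $p$ and $q$, and $\beta$ sends $e_{-1}$ to $e_0$. Apply ($*$) to $A'$, with $V''$ the sum of the strings that end in degree $0$. This proves the first assertion.

For the second, let $\mu\neq(k^n)$ be a partition of $kn$ with at most $n$ parts. Then $\mu_1+\dots+\mu_i\ge ik+1$ for $0<i<n$, so $\mu\ge\lambda_{k,n}$.
\end{proof}

\section{Doubling variables}\label{sec:doubling}

Let $V_1,\dots,V_{2k-1}$ and $W_-$ be copies of $W$, and put
\[
\bW=V_1\oplus\dots\oplus V_{2k-1}\oplus W_- .
\]
Pair $V_i$ with $V_{2k-i}$ by $(-1)^{k-i}\la\ ,\ \ra$, and give the orthogonal summand $W_-$ the form $-\la\ ,\ \ra$. Let $H$ be the isometry group of $\bW$. Define $\iota:G\times G\to H$ by letting the first factor act on every $V_i$ and the second on $W_-$.

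Give $V_i$ degree $i$ and $W_-$ degree $k$. Let $A\in\Lie H$ map $V_i$ identically onto $V_{i+1}$ and kill $V_{2k-1}$ and $W_-$. Let $N$ be the group of $u\in H$ such that $u-1$ lowers degrees, and put
\[
\psi_N(u)=\psi\big(\tfrac12\tau(A(u-1))\big).
\]
The group $\iota(G\times G)$ stabilizes $(N,\psi_N)$ and preserves the Haar measure of $N(\ba)$. Put
\[
Y=V_1\oplus\dots\oplus V_{k-1},\qquad L_0=\{(x,x)\in V_k\oplus W_-\}\oplus V_{k+1}\oplus\dots\oplus V_{2k-1},\qquad P=P_{L_0}^H .
\]
Up to rescaling the identifications $V_i\simeq W$, the data $\bW,H,L_0,N,\psi_N$ are the data $W^{\square,k}$, $G^{\square,k}$, $W^{\Delta,k}$, $N^\bullet_{\mathcal W}$, $\psi^\bullet_{\mathcal W}$ of \cite{Cai21}.

From now on we identify $G$ with $\iota(1\times G)$, and subspaces of $W$ with subspaces of $W_-$. Let $X\subset W_-$ be totally isotropic and let $L\supset X$ be maximal totally isotropic in $\bW$. By \eqref{eq:rho},
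\begin{equation}\label{eq:shifts}
\varrho_H(L)+\varrho_{\GL(L)}(X)=\varrho_H(X)=\varrho_G(X)+\frac{dn}2+d\dim Y .
\end{equation}

\section{Eisenstein series}\label{sec:eis}

Let $I(s,\theta)=\Ind_{P(\ba)}^{H(\ba)}(\theta|\cdot|^s)$ be the smooth normalized induced representation. We view its elements as scalar functions by evaluating at the identity of $\GL(L_0)$. Fix a maximal compact subgroup $K_H$ with $H(\ba)=P(\ba)K_H$, whose Archimedean part contains the image of a maximal compact subgroup of $(G\times G)(F_\infty)$. A \emph{section} is a $K_H$-finite family $\phi^{(s)}\in I(s,\theta)$ whose restriction to $K_H$ is independent of $s$.

The series
\[
E(\phi^{(s)})(h)=\sum_{\gamma\in P(F)\bs H(F)}\phi^{(s)}(\gamma h)
\]
converges absolutely on all of $I(s,\theta)$ in a right half-plane, and the sum of the absolute values has moderate growth. For a section it continues meromorphically to $\bc$. Locally in $s$, after clearing poles, it is holomorphic with values in some $\cT_r^K(H)$. This holds for arbitrary automorphic $\theta$ (\cite{BL24} Theorem 2.3). For disconnected $H$ one applies it to finitely many translates on the identity component. The kernel of the twisted doubling integral is
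\[
\cK_s(g_1,g_2)=\int_{[N]}E(\phi^{(s)})(u\,\iota(g_1,g_2))\psi_N(u)\,du .
\]

\subsection{The regularizing operator}

Let $c_{L_0}(t)$ act on $\theta$ by $\prod_{i=1}^{dkn}(t-a_i)$. Then $c_H(t)$ acts on $I(s,\theta)$ by $\prod_{\mu\in\Lambda_s}(t-\mu)$, where
\[
\Lambda_s=\{a_i+s\}_i\cup\{-a_i'-s\}_i
\]
as a multiset. Here the $a_i'$ are defined like the $a_i$, with $\sigma$ composed with the involution of $E$. Put
\begin{equation}\label{eq:z}
z_s=\prod_{\mu\in\Lambda_s}c_G\Big(\mu+\frac{dn}2\Big)\in\fZ .
\end{equation}
This is a polynomial in $s$ with leading coefficient $\pm1$. By \eqref{eq:HC}, for every nonzero totally isotropic $X\subset W$ the element $(z_s)_X$ is a multiple of
\begin{equation}\label{eq:zeta}
\zeta_X=\prod_{\mu\in\Lambda_s}c_X\Big(\mu+\frac{dn}2+\varrho_G(X)\Big).
\end{equation}
We always let $z_s$ act in the second variable of $\cK_s$.

\begin{Thm}\label{thm:decay}
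For every $\theta$, every section and every $g_1$, the function $R(z_s)\cK_s(g_1,\cdot)$ is rapidly decreasing on $[G]$. After the poles of $E(\phi^{(s)})$ are cleared, the bounds are locally uniform in $s$.
\end{Thm}

\subsection{Proof of Theorem \ref{thm:decay}}

We may assume $n_0>0$. Let $\varphi$ run through a bounded subset of $\cT_r^K(H)$, with $c_H(t)$ acting on $\varphi$ by $\prod_{\mu\in\Lambda_s}(t-\mu)$ and $s$ bounded. Put
\[
f(g)=\int_{[N]}\varphi(ug)\psi_N(u)\,du,\qquad g\in G(\ba).
\]
Derivatives, the element $\iota(g_1,1)$ and the factor $c'$ of the Siegel set can all be absorbed into $\varphi$. So it is enough to show that $R(z_s)f(ca)\ll t_1^{-M}$ for every $M$.

Choose $X=X_j$ as in \eqref{eq:contract}. By Lemma \ref{lem:approx} we may replace $R(z_s)f$ by its constant term along $U_X$. The value of that constant term is
\begin{equation}\label{eq:ct}
R((z_s)_X)f_{U_X}(m),
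\end{equation}
where $m$ is the projection of $ca$ to $M_X(\ba)$.

Write $W_-=X\oplus W_0\oplus X^*$. For $i=k,k-1,\dots,2$, regrade $\bW$ by giving $X$ degree $i-\frac12$ and $X^*$ degree $2k-i+\frac12$. We apply Lemma \ref{lem:exchange} in $H$, with $\ell(y)=\frac12\tr_{E/F}\tau(Ay)$ and
\[
B=\Hom(X,V_{i-1}),\qquad C=\Hom(V_i,X).
\]
Here $C_0=\Hom(W_0,X)$ for $i=k$, and $C_0=0$ otherwise. The pairing is perfect because $A:V_{i-1}\to V_i$ is bijective. At the first step $\cF_B$ is the coefficient along $NU_X$, which gives $f_{U_X}$. The coefficient $\cF_C$ of each step is the coefficient $\cF_B$ of the next. Each step contributes the factor $|m|^{-dn}$. Hence
\[
f_{U_X}(m)=|m|^{-d\dim Y}\int_{[N_1]}(T\varphi)(um)\psi_\ell(u)\,du\qquad\text{for all }m\in M_X(\ba).
\]
Here $T$ is a product of $k-1$ operators from Lemma \ref{lem:exchange}. The group $N_1$ lies in $P_X^H$, since all of $\Hom(X,Y)$ has been removed. For $k=1$ we have $T=1$ and $N_1=U_X$.

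Let $z'=|\cdot|^{d\dim Y}\circ(z_s)_X\circ|\cdot|^{-d\dim Y}$ and $\varphi'=R(z')T\varphi$. Then \eqref{eq:ct} equals
\[
|m|^{-d\dim Y}\int_{[N_1]}\varphi'(um)\psi_\ell(u)\,du .
\]
By \eqref{eq:twist}, \eqref{eq:shifts} and \eqref{eq:zeta}, $z'$ is a multiple of $\prod_\mu c_X(\mu+\varrho_H(X))$. Lemma \ref{lem:resultant} then shows that the constant term of $\varphi'$ along $U_X^H$ vanishes on $P_X^H(\ba)$. Lemma \ref{lem:approx} for $H$ and \eqref{eq:contract} now give $\varphi'(um)\ll t_1^{-M}$ for every $M$, for $u$ in a compact subset of $N_1(\ba)$. This proves the theorem. \qed

\begin{Rem}\label{rem:large k}
Suppose that the constant terms of $\theta$ vanish along the stabilizers of all subspaces of dimension or codimension between $1$ and $n_0$. Then $\cK_s(g_1,\cdot)$ is itself rapidly decreasing. Indeed, unfold the constant term of $E(\phi^{(s)})$ along $U_X^H$. The term indexed by a maximal totally isotropic $L$ contains the constant term of $\theta$ for the flag $L\cap X\subset L\cap X^\perp\subset L$. The dimension of the first space and the codimension of the second add up to $\dim X$, so every term vanishes. The proof above therefore works with $1$ in place of $z_s$. This applies when $D$ is a field and $\theta$ is the generalized Speh representation attached to a cuspidal representation of $\GL_k$ with $k>n_0$.
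\end{Rem}

\section{The twisted doubling integrals}\label{sec:integrals}

\subsection{The global integral}

Let $\xi$ be any automorphic form on $G(\ba)$. Let $b_\xi(s)$ be the determinant of $R(z_s^\vee)$ on $R(\fZ)\xi$. It is a polynomial with leading coefficient $\pm1$. By Theorem \ref{thm:decay} we can define
\[
Z(\xi,\phi^{(s)})(g_1)=\int_{[G]}^*\cK_s(g_1,g_2)\xi(g_2)\,dg_2 .
\]

\begin{Thm}\label{thm:main}
Let $\theta$ be an irreducible automorphic representation of $\GL_{kn,D}(\ba)$, and let $\xi$ be an automorphic form on $G(\ba)$.
\begin{enumerate}
\item The function $Z(\xi,\phi^{(s)})(g_1)$ is meromorphic on $\bc$. Its product with $b_\xi(s)$ is holomorphic wherever $E(\phi^{(s)})$ is.
\item The right-hand side of
\begin{equation}\label{eq:main}
Z(\xi,\phi^{(s)})(g_1)=\int_{G(\ba)}\xi(g_2)\int_{(N\cap P)(F)\bs N(\ba)}\phi^{(s)}(u\,\iota(g_1,g_2))\psi_N(u)\,du\,dg_2
\end{equation}
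converges absolutely in a right half-plane that depends only on $\theta$ and $\xi$.
\item The identity \eqref{eq:main} holds for all sections, all $g_1$ and $\Re s\gg0$ if and only if $\xi$ is hypercuspidal or $\theta$ does not support $\lambda_{k,n}=(k+1,k^{n-2},k-1)$.
\end{enumerate}
\end{Thm}

Part (1) is immediate from Theorem \ref{thm:decay} and Definition \ref{def:reg}. Parts (2) and (3) are proved in the next two sections. For $n=1$ every form is hypercuspidal, so $\lambda_{k,n}$ is not needed.

When $\xi$ is a rapidly decreasing cusp form, the regularized integral is the ordinary one. If $\theta$ is also of type $(k,n)_D$, integrating \eqref{eq:main} against a second cusp form gives \cite{Cai21} Theorem 5.3.

\subsection{The Euler product}

Let $\theta$ be unitary and of type $(k,n)_D$ (\cite{Cai21} Definition 2.11). Write $I^{(s)}(g_1,g_2)$ for the inner integral in \eqref{eq:main}. We use two facts from \cite{Cai21} Lemmas 2.15 and 2.17 and Sect. 5.2. First, $I^{(s)}=\prod_vI_v^{(s)}$ for a decomposable section. Second, there is a unitary character $\chi=\chi_\theta\circ\nu$ of $[G]$ with $I^{(s)}(gg_1,gg_2)=\chi(g)I^{(s)}(g_1,g_2)$.

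\begin{Cor}\label{cor:euler}
Let $\theta$ be as above and let $\pi=\otimes'_v\pi_v$ be any irreducible automorphic representation of $G(\ba)$. For decomposable data and $\Re s\gg0$,
\[
\chi^{-1}Z(\xi,\phi^{(s)})=\bigotimes_v\int_{G(F_v)}I_v^{(s)}(1,g)\,\pi_v(g)\xi_v\,dg\qquad(\xi\in\pi).
\]
Suppose further that $\pi$ is square-integrable, and let $\xi_1\in\pi$ and $\xi_2\in\overline\pi$ be $K$-finite. Then
\[
Z(\xi_1\boxtimes\xi_2,\phi^{(s)})=\int_{[G]}\xi_1(g)\,Z(\chi^{-1}\xi_2,\phi^{(s)})(g)\,dg
\]
converges away from the poles and is meromorphic on $\bc$. For decomposable data and $\Re s\gg0$ it equals
\[
\prod_v\int_{G(F_v)}\la\pi_v(g)\xi_{1,v},\xi_{2,v}\ra_v\,I_v^{(s)}(g,1)\,dg,
\]
where $\prod_v\la\ ,\ \ra_v$ is the Petersson pairing.
\end{Cor}

\begin{proof}
The identity \eqref{eq:main} holds. Substituting $g_2=g_1g$ turns it into
\[
Z(\xi,\phi^{(s)})(g_1)=\chi(g_1)\int_{G(\ba)}I^{(s)}(1,g)\xi(g_1g)\,dg,
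\]
which is the first formula. In particular
\[
Z(\chi^{-1}\xi_2,\phi^{(s)})=\int_{G(\ba)}I^{(s)}(g^{-1},1)R(g)\xi_2\,dg .
\]
For $\Re s\gg0$ this vector of $\overline\pi$ has level and $K$-types independent of $s$. So it lies in a fixed finite-dimensional subspace, and it stays there after continuation. Pair it with $\xi_1$.
\end{proof}

\begin{Rem}
The local integrals are those of \cite{CFGK19,Cai21}. Wherever their unramified calculation is available, as for the split groups in \cite{CFGK19,CFK22}, the integral therefore represents the normalized tensor product $L$-function for non-cuspidal $\pi$ as well.
\end{Rem}

\section{Unfolding}\label{sec:unfolding}

Throughout, $\Re s$ is large and $\phi\in I(s,\theta)$ is smooth. Translating $\phi$, we may take $g_1=1$. We write $\cK(g)=\cK_s(1,g)$. The argument has three steps.
\begin{enumerate}
\item We write $\cK=\cK^\circ+\cK^\partial$, where $\cK^\circ$ comes from the open orbit.
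\item We show that $\cK^\circ$ decays faster than a given power of $\|g\|$ once $\Re s$ is large.
\item We show that $R(z_s)\cK^\partial=0$ if $\theta$ does not support $\lambda_{k,n}$.
\end{enumerate}

\subsection{First steps}\label{sec:first}

Let $\Omega$ be the set of maximal totally isotropic subspaces of $\bW$. For $L=\gamma^{-1}L_0$ with $\gamma\in H(F)$, put $\phi_L(h)=\phi(\gamma h)$, so that $E(\phi)=\sum_{L\in\Omega}\phi_L$. The function $\phi_L$ is left invariant under $U_L^H(\ba)$. The function $\varphi_h(m)=\phi_L(mh)$ on $\GL(L)=P_L^H/U_L^H$ belongs to
\[
\theta_s=\theta\otimes|\cdot|^{s+\varrho_H(L)}.
\]

By the Bruhat decomposition, the $N(F)$-orbit of $L$ contains exactly one graded subspace, namely its associated graded $\gr L$. Let $L=\bigoplus L_i$ be graded and put $N_L=N\cap P_L^H$. Its orbit contributes
\[
I_L(h)=\int_{N_L(F)\bs N(\ba)}\phi_L(uh)\psi_N(u)\,du .
\]
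This vanishes unless $\psi_N$ is trivial on $N\cap U_L^H$. The orthogonal complement of $\Lie U_L^H$ for the trace form is $\Lie P_L^H$, so the condition is $AL\subset L$ (compare \cite{Cai21} Proposition 2.3). We call a graded $A$-stable $L$ \emph{relevant}. In that case $(L,A)$ is a pair, $N_L$ maps onto its unipotent group, and
\[
I_L(h)=\int_{N_L(\ba)\bs N(\ba)}\cF_{L,A}(\varphi_{uh})(1)\,\psi_N(u)\,du .
\]

Let $L$ be relevant, and put $X=L\cap W_-$ and $X_+=L\cap V_k$. As in \cite{PSR87}, these are totally isotropic of the same dimension, and $L_k$ is the preimage of the graph of an isometry $X_+^\perp/X_+\to X^\perp/X$. The map $A$ gives injections $L_1\to\dots\to L_{k-1}\to X_+$.

If $X=0$, it follows that $L\cap Y=0$ and $L=\gamma^{-1}L_0$ for a unique $\gamma\in G(F)$. Thus $\cK=\cK^\circ+\cK^\partial$ with
\[
\cK^\circ(g)=\sum_{\gamma\in G(F)}I_{L_0}(\gamma g),\qquad \cK^\partial(g)=\sum_{L\text{ relevant},\ X\ne0}I_L(g).
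\]

If $X\neq0$, the stabilizer of $L$ in $G$ is $S_X$. An element $p\in S_X$ satisfies $(p-1)L\subset X$, and $U_X^0$ acts trivially on $L$. The center of $\GL(X)$ acts on $\Lie N/\Lie N_L$ with at most one nontrivial weight space, namely $\Hom(X,Y/L\cap Y)$. Hence for $p\in S_X(\ba)$,
\begin{equation}\label{eq:IL}
I_L(ph)=|p|^{-d\dim(Y/L\cap Y)}\int_{N_L(\ba)\bs N(\ba)}\cF_{L,A}(\varphi_{uh})(p)\,\psi_N(u)\,du .
\end{equation}

\subsection{An estimate}

The next proposition covers the open orbit and also the orbits needed in Sect. \ref{sec:converse}. Put $Y^-=Y\oplus W_-$, which is stable under $N$ and $G$. Let $\Omega'$ be the set of $L\in\Omega$, not necessarily graded, for which $X=L\cap Y^-$ has dimension at most one. For such $L$ put
\[
\phi'_L=\phi_L\quad\text{if }X=0,\qquad\qquad \phi_L'=\phi_L-(\phi_L)_{U_X^{\GL(L)}}\quad\text{if }X\neq0 .
\]

\begin{Prop}\label{prop:estimate}
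For every $r$ there is $s_r$, depending only on $r$ and $\theta$, such that for $\Re s>s_r$,
\[
\sum_{L\in\Omega'}|\phi'_L(ug)|\ll\|g\|^{-r}\qquad(u\in N(\ba),\ g\in\mathfrak S).
\]
For a section the bound is locally uniform in $s$.
\end{Prop}

\begin{proof}
We may assume that $u$ lies in a compact set. Put $h=ug$. For a subspace $V\subset\bW$ with $F$-basis $v_1,\dots,v_l$, let $\hgt_h(V)$ be the adelic norm of $h^{-1}(v_1\wedge\dots\wedge v_l)$. We use Hermitian norms at the infinite places, and we write $\hgt=\hgt_h$. Then
\begin{equation}\label{eq:heights}
\hgt(V\cap V')\hgt(V+V')\le\hgt(V)\hgt(V'),\qquad \hgt(V^\perp)\asymp\hgt(V).
\end{equation}
See \cite{BG06} Sect. 2.8; the proofs are local and apply to the norms twisted by the isometry $h$. Moreover $\hgt_1\gg1$, the sum $\sum_L\hgt_1(L)^{-M}$ converges for large $M$, and $\hgt\gg\|g\|^{-C}\hgt_1$. Here and below, $C$ and $\delta$ denote positive constants independent of $s$ and $\phi$. For $L\in\Omega'$ put
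\[
Q=\hgt(L)\max(1,\hgt(X)^{-2}).
\]

\emph{A lower bound for $Q$.} The element $h$ preserves $Y^-$ with determinant of norm one, and it acts on $\bW/Y^-$ through $u$. So $\hgt(V)\asymp\hgt_1(V)$ for $V\supset Y^-$. By \eqref{eq:heights},
\begin{equation}\label{eq:slope}
\frac{\hgt(V)}{\hgt(X)}\ge\frac{\hgt(V+Y^-)}{\hgt(Y^-)}\gg1\qquad\text{for }X\subset V\subset L .
\end{equation}
Suppose $n_0>0$, write $g=cac'$, and put $Y'=Y\oplus X_1$. This space is stable under $u$ and $c$, so $\hgt(Y')\asymp t_1^{-d_0}$, where $d_0=\dim_{\mathbb Q}D$. Let $\Phi_0\subset\dots\subset\Phi_4$ be the filtration $0\subset X\subset L\subset X^\perp\subset\bW$. By \eqref{eq:heights},
\[
\hgt(Y')\ge\prod_{i=1}^4\frac{\hgt((Y'\cap\Phi_i)+\Phi_{i-1})}{\hgt(\Phi_{i-1})}
\gg\min(1,\hgt(X))\cdot1\cdot\frac{\hgt(X)}{\hgt(L)}\cdot\min(1,\hgt(X)^{-1})=Q^{-1}.
\]
For the outer factors we used $\dim X\le1$. For the second we used \eqref{eq:slope}, and for the third we used \eqref{eq:slope} and duality. Thus $Q\gg\|g\|^\delta$, which also holds when $n_0=0$. Since $Q\ge\hgt(L)\gg\|g\|^{-C}\hgt_1(L)$ as well, we obtain, with a smaller $\delta$,
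\begin{equation}\label{eq:Q}
Q\gg\big(\|g\|\hgt_1(L)\big)^{\delta}.
\end{equation}

\emph{An upper bound for $\phi'_L$.} Suppose that $X$ is a line. Fix a full flag in $L_0$. Choose $\gamma\in H(F)$ carrying $L$ to $L_0$ and $X$ to the first member of the flag. Let $m\in\GL(L_0)(\ba)$ be the Levi component of $\gamma h$ in an Iwasawa decomposition. Adjust $\gamma$ by a rational element that stabilizes the line. By reduction theory we may then assume that
\[
m=c_1\,\mathrm{diag}(x_1,\dots,x_{kn})\,c_2,\qquad x_i>0,\quad x_2\gg\dots\gg x_{kn},
\]
with $c_1,c_2$ in fixed compact sets and $c_1$ stabilizing the flag. The corresponding flag in $L$ has heights $\asymp(x_1\cdots x_i)^{-d_0}$, and $\hgt(L)\asymp|m|^{-d}$.

By \eqref{eq:slope} we have $x_2\ll1$, hence $x_i\ll1$ for all $i\geq2$. Also $(x_2\cdots x_{kn})^{-d_0}\ll Q$ and $x_1^{\pm d_0}\ll Q$. Therefore $\|m\|\ll Q^C$. Moreover $x_i/x_1\ll\hgt(X)^{1/d_0}$ for $i\ge2$. Lemma \ref{lem:approx} now gives, for every $M$,
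\[
|\phi'_L(h)|\ll\hgt(L)^{-\Re s/d}\,Q^C\min(1,\hgt(X))^M .
\]
Taking $M\ge2\Re s/d$, we get $|\phi_L'(h)|\ll Q^{C-\Re s/d}$.

If $X=0$, we arrange $x_1\gg\dots\gg x_{kn}$ instead. Then $x_1\ll1$ by \eqref{eq:slope}, and the same bound follows from moderate growth. Summing over $L$ with \eqref{eq:Q} proves the proposition.
\end{proof}

\subsection{The case $X\neq0$}

Fix a nonzero totally isotropic $X\subset W_-$ and put $S=S_X$. For $0\ne X'\subset X$ we have $S_{X'}\subset S$. Call a smooth function $f$ on $S(\ba)$ \emph{special} if, for some such $X'$, it is left invariant under $U_{X'}(\ba)$ and $\zeta_{X'}$ annihilates the function $m\mapsto f(mp)$ on $\GL(X')(\ba)$ for every $p$.

\begin{Lem}\label{lem:special}
We can write $z_s=\sum_\alpha x_\alpha y_\alpha$ with $x_\alpha\in\cU(\fs)$ and $y_\alpha\in\cU(\fg)$, where each $R(x_\alpha)$ annihilates all special functions.
\end{Lem}

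\begin{proof}
Let $(y_\alpha)$ be a basis of the free left $\cU(\fs)$-module $\cU(\fg)$. This determines the $x_\alpha$. Let $\mathcal I$ be the right ideal of $\cU(\fs)$ generated by $\fu_{X'}$ and $\zeta_{X'}$. By \eqref{eq:zeta} we have $z_s\in\mathcal I\,\cU(\fg)$. Since $z_s$ is invariant, it also lies in $(\Ad(p^{-1})\mathcal I)\,\cU(\fg)$ for every $p\in S(\ba)$. Hence $\Ad(p)x_\alpha\in\mathcal I$.

Let $f$ be special for $X'$. Then so are its right translates and derivatives, so $R(x)R(p)f(1)=0$ for $x\in\mathcal I$. Taking $x=\Ad(p)x_\alpha$ gives $R(x_\alpha)f(p)=0$.
\end{proof}

\begin{Lem}\label{lem:terminal}
Let $L$ be relevant with $L\cap W_-=X$, and let $0\ne X'\subset X$. Let $\Psi$ be a smooth function on $U_{X'}^{\GL(L)}(\ba)\bs\GL(L)(\ba)$ with the infinitesimal character of $\theta_s$. Then $p\mapsto|p|^{-d\dim Y}\Psi(p)$ is special.
\end{Lem}

\begin{proof}
The group $U_{X'}$ maps into $U_{X'}^{\GL(L)}$, and $\GL(X')$ acts trivially on $L/X'$. By Lemma \ref{lem:resultant}, the function $m\mapsto\Psi(mp)$ on $\GL(X')(\ba)$ is annihilated by
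\[
\prod_ic_{X'}\big(a_i+s+\varrho_H(L)+\varrho_{\GL(L)}(X')\big).
\]
By \eqref{eq:twist} and \eqref{eq:shifts}, its product with $|m|^{-d\dim Y}$ is annihilated by $\prod_ic_{X'}(a_i+s+\frac{dn}2+\varrho_G(X'))$. This element divides $\zeta_{X'}$.
\end{proof}

\begin{Prop}\label{prop:boundary}
Suppose that $\theta$ does not support $\lambda_{k,n}$. Then $R(z_s)I_L=0$ on $G(\ba)$ for every relevant $L$ with $X=L\cap W_-\ne0$.
\end{Prop}

\begin{proof}
We claim that for $\varphi\in\theta_s$, each $R(x_\alpha)$ annihilates the function
\begin{equation}\label{eq:claim}
p\mapsto|p|^{-d\dim(Y/L\cap Y)}\cF_{L,A}(\varphi)(p)\qquad\text{on }S(\ba).
\end{equation}
Granting this, \eqref{eq:IL} and Fubini's theorem show that $R(x_\alpha)$ annihilates $I_L|_{S(\ba)}$ as a distribution, and hence as a smooth function. Applying this to the vectors $R(y_\alpha)\phi$ gives $R(z_s)I_L(1)=0$. Translating $\phi$ by $G(\ba)$ then gives the proposition.

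In degrees below $2k-1$, the kernel of $A$ on $L$ is contained in $X$. So $L=X\oplus L'$ as a pair, where $L'$ is a sum of at most $n$ strings that all end in degree $2k-1$.

\emph{Step 1: we move the long strings.} Suppose that the lowest degree in $L$ is less than $k$. Let $V'$ be the sum of the strings that start there, and let $V''\supset X$ be the sum of the others. We raise the degrees in $V'$ by one. Up to an overall shift this is the situation of \eqref{eq:BC}.

A map in $C$ that commutes with $A$ is zero, since $V''$ vanishes in the degree of the generators of $V'$. A map in $B$ that commutes with $A$ is zero, since the strings of $V''$ end in degrees at most $2k-1$, while $A$ is injective on $V'$ below that degree. So the pairing is perfect. The group $S$ fixes $V'$ pointwise and preserves $V''$ with its grading. Lemma \ref{lem:exchange} (2) therefore applies, with the factor $|p|^{-d\dim V'_{k-1}}$.

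Repeat this until the lowest degree is $k$. A string that has been raised belongs to $V'$ at every later stage, so the argument remains valid. Each basis vector of $L\cap Y$ passes once from degree $k-1$ to degree $k$. Hence the function \eqref{eq:claim} equals
\[
|p|^{-d\dim Y}\cF(\varphi')(p),
\]
where $\varphi'\in\theta_s$ and $\cF$ is the coefficient of the regraded pair. That pair has the following shape, with $X'=X$.
\begin{itemize}
\item[($**$)] It is $X'\oplus L''$, where $0\neq X'\subset X$ lies in the lowest degree and is killed by the operator. The summand $L''$ has at most $n$ strings, and those that start in the lowest degree have length at least $k$.
\end{itemize}

\emph{Step 2: we expand.} We show by induction on $\dim X'$ that $R(x_\alpha)$ annihilates $|p|^{-d\dim Y}\cF(\varphi')(p)$ for every pair on $L$ of shape ($**$). Let $L_{\min}$ be the lowest graded piece. Expand $\cF(\varphi')$ along the abelian group $\Hom(L_{\min}/X',X')$, as in \cite{Cai21} Proposition 2.19. The terms are indexed by $\gamma\in\Hom(X',L_{\min}/X')$. The term of $\gamma$ is the coefficient of the pair obtained by lowering $X'$ one degree and adding $\gamma$ to the operator. There are three cases.

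If $\gamma=0$, the term is left invariant under $U_{X'}^{\GL(L)}(\ba)$, and Lemmas \ref{lem:special} and \ref{lem:terminal} apply. If $\gamma$ is injective, the new pair has at most $n$ strings and one of them is longer than $k$. The term then vanishes by Proposition \ref{prop:closure}. Otherwise the new pair has shape ($**$) with $\ker\gamma$ in place of $X'$, and the induction hypothesis applies.

The expansion converges locally uniformly with all derivatives, so the claim follows.
\end{proof}

\subsection{Finishing the calculation}

The subspaces $L$ in the $N(F)G(F)$-orbit of $L_0$ satisfy $L\cap Y^-=0$. Proposition \ref{prop:estimate} therefore shows that $\int_{[G]}\cK^\circ\xi$ unfolds, with absolute convergence, to the right-hand side of \eqref{eq:main}. This proves Theorem \ref{thm:main} (2).

The proposition also bounds the derivatives of $\cK^\circ$ in the same half-plane, so we may integrate by parts. Hence, when $b_\xi(s)\ne0$, the difference of the two sides of \eqref{eq:main} is
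\begin{equation}\label{eq:defect}
\int_{[G]}R(z_s)\cK^\partial(g)\cdot R(z_s^\vee)^{-1}\xi(g)\,dg .
\end{equation}
If $\theta$ does not support $\lambda_{k,n}$, this is zero by Proposition \ref{prop:boundary}.

If $\xi$ is hypercuspidal, it is rapidly decreasing, and \eqref{eq:defect} equals $\int_{[G]}\cK^\partial\xi$. This unfolds to an absolutely convergent sum of integrals
\[
\int_{S_X(F)\bs G(\ba)}I_L(g)\xi(g)\,dg .
\]
By \eqref{eq:IL}, $I_L$ is left invariant under $U_X^0(\ba)$. The abelian group $U_X^0$ contains $U_{X'}^0$ for any line $X'\subset X$, so $\xi_{U_X^0}=0$. Every integral therefore vanishes. This proves the sufficiency in Theorem \ref{thm:main} (3).

\section{The converse}\label{sec:converse}

Assume that $n_0>0$, that $\theta$ supports $\lambda_{k,n}$, and that \eqref{eq:main} holds for $\xi$ and all sections. We show that $\xi$ is hypercuspidal.

Both sides of \eqref{eq:main} are meromorphic in a half-plane that does not depend on the section. So we may fix $s$, with $\Re s$ large and $b_\xi(s)\ne0$, such that \eqref{eq:defect} vanishes for all $K_H$-finite $\phi\in I(s,\theta)$.

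\subsection{A period on the boundary}

Let $\mathcal B$ be the set of relevant $L$ such that $L\cap Y=0$ and $X=L\cap W_-$ is a line. Every isotropic line $X$ occurs. By Sect. \ref{sec:first}, these are exactly the subspaces in $\Omega'$ that index terms of $\cK^\partial$.

Fix $L\in\mathcal B$. The lowest graded piece of $L$ is $L_k$. View $C=\Hom(L_k/X,X)$ as a unipotent subgroup of $\GL(L_k)$. For $\gamma\in\Hom(X,L_k/X)$ and $\varphi\in\theta_s$ put
\[
\psi_\gamma(c)=\psi(\tau(\gamma c)),\qquad J_\gamma(\varphi)(m)=\int_{[C]}\cF_{L,A}(\varphi)(cm)\psi_\gamma(c)\,dc .
\]
For $\gamma\neq0$ this is the coefficient attached to $\lambda_{k,n}$, so it is nonzero on $\theta_s$. The term $J_0(\varphi)$ is $\cF_{L,A}$ applied to the constant term of $\varphi$ along $U_X^{\GL(L)}$. For $g\in G(\ba)$ define
\[
\mathcal P_L(\varphi,g)=\int_{[S_X]}\sum_{\gamma\ne0}J_\gamma(\varphi)(p)\,\xi(pg)\,dp .
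\]
Here $dp$ is the measure induced by a left Haar measure on $(N_L\rtimes S_X)(\ba)$. In the coordinates $p=um$, with $u\in U_X$ and $m\in\GL(X)$, it is $|m|^{w}du\,dm$ for a real constant $w$.

The space $[S_X]$ is compact modulo the positive real scalars $t\in\GL(X)$. Integration by parts on $[C]$ gives
\[
\sum_{\gamma\ne0}|J_\gamma(\varphi)(p)|\ll|p|^{\Re s}\max(t,t^{-1})^{r_0}\,t^{-M}\qquad\text{for every }M>\dim_{\mathbb Q}C,
\]
with $r_0$ depending only on $\theta$. Take $M$ large for $t\ge1$ and $M=\dim_{\mathbb Q}C+1$ for $t\le1$. As $\Re s$ is large, $\mathcal P_L$ converges absolutely and is continuous in $\varphi$ and $g$.

\begin{Lem}\label{lem:period}
We have $\mathcal P_L(\varphi,g)=0$ for all $L\in\mathcal B$, $\varphi\in\theta_s$ and $g\in G(\ba)$.
\end{Lem}

\begin{proof}
Fix a finite place $v$. The condition $\dim_{F_v}(L\cap Y_v^-)\le\dim_FD$ defines an open subset of $P(F_v)\bs H(F_v)$ that is stable under $N(F_v)G(F_v)$. Let $\phi$ be supported in this set at $v$. Then $\cK^\partial=\sum_{L\in\mathcal B}I_L$.

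Let $I_L'$ be defined like $I_L$, with $\phi_L'$ in place of $\phi_L$. The difference $I_L-I_L'$ is given by \eqref{eq:IL} with $J_0$ in place of $\cF_{L,A}$. By Lemma \ref{lem:terminal} and the first paragraph of the proof of Proposition \ref{prop:boundary}, it is annihilated by $R(z_s)$. So we may replace $I_L$ by $I_L'$ in \eqref{eq:defect}.

Proposition \ref{prop:estimate} now allows us to integrate by parts and to unfold. Put $\widetilde G=N\rtimes G$, $\widetilde G_L=N_L\rtimes S_X$ and $\tilde\xi(ug)=\psi_N(u)\xi(g)$. We obtain
\begin{equation}\label{eq:measure}
\sum_{L\in G(F)\bs\mathcal B}\ \int_{\widetilde G_L(F)\bs\widetilde G(\ba)}\phi'_L(x)\tilde\xi(x)\,dx=0,
\end{equation}
with absolute convergence.

Multiply $\phi$ by a $K_H$-finite function $\beta$ on the compact space $P(\ba)\bs H(\ba)$. This multiplies the integrand by $\beta(x^{-1}L)$. Such functions are uniformly dense. So \eqref{eq:measure} says that a certain finite complex measure on $P(\ba)\bs H(\ba)$ is zero. This measure is pushed forward along the maps
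\[
\widetilde G_L(\ba)\bs\widetilde G(\ba)\to P(\ba)\bs H(\ba),\qquad x\mapsto x^{-1}L .
\]
These maps are continuous and injective. Their images are disjoint: the line $X_+$ is recovered as $\gr(x^{-1}L)\cap V_k$ at any place, and it determines the $G(F)$-orbit of $L$ by Witt's theorem.

Hence, for each $L$, the inner integral over $[\widetilde G_L]$ vanishes for almost all $x$. For $x=ug$ this integral is $\psi_N(u)\mathcal P_L(\varphi_x,g)$. By continuity it vanishes for all $x$. For fixed $x$, the vectors $\varphi_x$ form a dense subspace of $\theta_s$ as $\phi$ varies, since the support condition can be met by a cutoff equal to one at $x^{-1}L$.
\end{proof}

\subsection{End of the proof}

For $\gamma\ne0$, view $\psi_\gamma$ as a character of $[U_X]$ through the map $U_X\to C$, and put
\[
\xi_\gamma(g)=\int_{[U_X]}\xi(ug)\psi_\gamma(u)^{-1}\,du .
\]
The group $\GL(X)(F)=D^\times$ acts freely on the nonzero $\gamma$. Let $\Gamma$ be any set of representatives. Apply Lemma \ref{lem:period} to $R(c)\varphi$ with $c\in C(\ba)$, and unfold. This gives
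\[
\sum_{\gamma\in\Gamma}\int_{\GL(X)(\ba)}\psi(-\tau(\gamma mc))\,J_\gamma(\varphi)(m)\,\xi_\gamma(mg)\,|m|^w\,dm=0 .
\]
The left-hand side is the Fourier transform of a finite measure on $\Hom(X,L_k/X)(\ba)$, so that measure is zero. The map $(\gamma,m)\mapsto\gamma m$ is injective, because distinct elements of $\Gamma$ have distinct lines as images. So the continuous density vanishes, and in particular $J_\gamma(\varphi)(1)\,\xi_\gamma(g)=0$. Since $J_\gamma$ is nonzero on $\theta_s$, we conclude that $\xi_\gamma=0$ for every $\gamma\ne0$.

The map $U_X\to C$ has kernel $U_X^0$, and its image consists of the maps that vanish on $X_+$. As $X_+\ne0$, every character of $[U_X/U_X^0]$, including the trivial one, is the restriction of $\psi_\gamma$ for some $\gamma\ne0$. Thus all Fourier coefficients of $\xi_{U_X^0}$ along $U_X/U_X^0$ vanish. So $\xi$ is hypercuspidal, and Theorem \ref{thm:main} is proved. \qed

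\end{document}
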